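# Mesh patterns of length two: all sparse distributions and all but two avoidance problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit recurrences for the distribution of 800 of the 1024 mesh patterns of length 2. These include every pattern whose maximum number of occurrences is subquadratic. We also count the avoiders of 1020 of the 1024 patterns, which leaves at most two of the 46 Wilf classes unenumerated. All the recurrences can be evaluated in polynomial time.

## 1. Introduction

Let $a<b$ be entries of a permutation $\pi$, with $a$ to the left of $b$. The horizontal and vertical lines through these two points cut the plot of $\pi$ into nine boxes:

$$\begin{array}{c|c|c} NW&N&NE\\\hline W&C&E\\\hline SW&S&SE\end{array}$$

We call $N,S,E,W$ the *sides*. A *shading* is a set $R$ of boxes. The pair $(a,b)$ is an *occurrence* of the mesh pattern $(12,R)$ if every box in $R$ is empty [2]. Put

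$$P_R(x,q)=\sum_\pi x^{|\pi|}q^{\mathrm{occ}_R(\pi)},\qquad a_n(R)=[x^n]P_R(x,0),\qquad \varphi=\sum_{n\ge0}n!\,x^n .$$

Reversal exchanges the patterns based on 12 and on 21, so it suffices to study the 512 shadings. Two symmetries preserve $P_R$. *Inversion* exchanges $W\leftrightarrow S$, $N\leftrightarrow E$ and $NW\leftrightarrow SE$. The *half-turn* exchanges each box with its opposite.

### Previous results

Hilmarsson et al. [6] solved 25 of 65 avoidance cases. Kitaev and Zhang [7] gave 27 distribution results; "Nr." refers to the numbering in these two papers. Work of Han and Zeng [5], Su, Kitaev and Zhang [8], Fang et al. [3], and Zhang and Zhao [10] completed the classification: there are 105 distribution classes and 46 Wilf classes.

Much less is known about enumeration. After solving several new cases, [8] lists 72 open distribution problems and 19 open avoidance problems. Fang et al. [3] then found three of those distributions, and the avoidance numbers for Classes 30 and 60 of [8].

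### New results

Call $R$ *sparse* if it contains a side together with one of $SW,C,NE$ that shares an edge with that side. By Lemma 3, these are exactly the patterns with $o(n^2)$ occurrences in every permutation of length $n$.

**Theorem 1.** If $R$ is sparse or contains all four sides, then, up to symmetry, $P_R(x,q)$ is given by the equations of Section 3. This covers 800 of the 1024 patterns.

**Theorem 2.** If $R$ is neither $\{SW,C,NE\}$ nor $\{NW,C,SE\}$, then $a_n(R)$ is given by the reductions and equations of Sections 3–6. This covers 1020 of the 1024 patterns.

In both theorems the coefficient of $x^n$ is computed in time polynomial in $n$.

The number of open distribution problems therefore drops from 69 to at most 41, and at most two of the open avoidance problems remain. Theorem 1 includes every pattern in the table of equidistributions with unknown enumeration in [7, Table 2]. The proofs treat whole families at once, so they also recover known cases, for which no novelty is claimed.

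Most of the answers are recurrences, but some are closed forms. For example, when exactly the four corners are shaded, the proportion of avoiders has order $n^{-(3-\sqrt5)/2}$ (Theorem 12).

The tools are standard. Marking occurrences goes back to the cluster method [4] and was used for mesh patterns in [10]. Slots are in the spirit of the insertion encoding [1]. Repeated splitting at the minimum is the Cartesian tree decomposition [9].

## 2. Preliminaries

**Lemma 3.** There are 396 sparse shadings. Each is symmetric to one containing $\{S,SW\}$ or $\{S,C\}$, and has at most $n-1$ occurrences in a permutation of length $n\ge1$. Every other shading has at least $\lfloor n^2/4\rfloor$ occurrences in some permutation of length $n$.

*Proof.* The symmetries are transitive on the sides and preserve $\{SW,C,NE\}$, which gives the normal form. If $S,SW\in R$, then $a$ is the smallest entry to the left of $b$. If $S,C\in R$, then $a$ is the nearest smaller entry to the left of $b$. In both cases $b$ determines $a$.

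The non-sparse shadings are of three kinds:

1. no side is shaded (32 shadings);
2. some side is shaded, but none of $SW,C,NE$ is (60 shadings);
3. up to a half-turn, $NE\in R$, $SW,C\notin R$, and the shaded sides form a nonempty subset of $\{W,S\}$ (24 shadings).

This leaves $512-116=396$. For the lower bound in these three cases, take the direct sum of two monotone permutations of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Make them both decreasing, both increasing, or increasing then decreasing, respectively. Every pair with one entry in each summand is an occurrence. ∎

**Marks.** Put $t=q-1$. Then $P_R$ counts permutations with a set of marked occurrences, each mark having weight $t$.

**Slots.** Build a permutation from left to right, recording only relative order. A prefix of length $k$ cuts the value axis into $k+1$ intervals, called *slots*. The next entry is placed in a slot and splits it in two.

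When $b$ is placed, the left and middle columns of boxes of $(a,b)$ are final. So marked permutations correspond bijectively to histories of the following process. Place each entry $b$ in an open slot, and optionally mark occurrences $(a,b)$ of the current prefix. A mark permanently closes

- the slots below $a$, if $SE\in R$;
- the slots between $a$ and $b$, if $E\in R$;
- the slots above $b$, if $NE\in R$.

**Splitting.** A *window* is the set of all open slots above a fixed level. Suppose a nonempty word $\sigma$ is to be built in a window of $h$ slots. Write $\sigma=\lambda b\rho$, where $b=\min\sigma$, and let $b$ lie in the $j$-th highest of the $h$ slots. Building $\sigma$ consists of three steps:

1. build $\lambda$ in the window formed by the $j$ highest slots;
2. place $b$ in the lowest slot that arises from this window;
3. build $\rho$ in the window above $b$.

In our applications, marks made in step 1 close only slots above $\min\lambda$, so step 2 is possible. Immediately after it, $h-j+1$ slots of the original window lie below $b$. The open slots above $b$ correspond one-to-one to the slots in the window of $\lambda$ at the end of step 1.

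We write $[\mathcal P]$ for the indicator of a statement $\mathcal P$. Operators are linear over $\mathbb Z[q][[x]]$ and compose from right to left. The operator $\mathrm{ev}$ sets the auxiliary variables $y,z,u$ equal to 1.

## 3. Distributions

### 3.1. Shadings containing $S$ and $SW$

For a binary word $w$ and a box $B\in R$, let $\zeta_B(w)=0^{|w|}$ and let $\delta_B(w)$ be the empty word. For $B\notin R$, put $\zeta_B(w)=\delta_B(w)=w$.

For $m\in\{0,1\}$, let $w^{(m)}$ be the word of length $|w|+1$ whose $i$-th letter is 1 exactly when both conditions below hold:

- if $W\in R$, then $i=1$;
- if $NW\in R$, then $i=|w|+1$, and $m=0$ or $NE\notin R$.

**Theorem 4.** If $S,SW\in R$, then $P_R=1+xf_0(1)$, where for words $w$ of the form $0^i1^j0^k$,

$$\begin{aligned}f_m(w)={}&1+x\,[m=0\text{ or }SE\notin R]\,f_m(w^{(m)})\\&+x\sum_{w=vsv'}\Big(f_m\big(\zeta_N(vs)\,\zeta_C(sv')\big)+t\,s\,f_1\big(\delta_E\zeta_N(vs)\;\delta_{NE}\zeta_C(sv')\big)\Big).\end{aligned}$$

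The sum is over the $|w|$ ways to single out a letter $s$.

*Proof.* Consider a nonempty marked prefix with minimum $a$. An occurrence ending at the next entry must start at $a$. Call an open slot above $a$ *good* if placing the next entry there creates such an occurrence. The conditions for this are:

- if $W\in R$, no entry before $a$ is below the slot;
- if $NW\in R$, no entry before $a$ is above the slot;
- if $C\in R$, no entry after $a$ is below the slot;
- if $N\in R$, no entry after $a$ is above the slot.

Let $w$ list the open slots above $a$ from bottom to top, with 1 for good. Let $m=1$ if a mark has been made, and $m=0$ otherwise. The bottom slot is closed exactly when $m=1$ and $SE\in R$. The top slot is closed exactly when $m=1$ and $NE\in R$.

We check that $f_m(w)$ counts the continuations. The term 1 corresponds to stopping. Using the bottom slot creates a new minimum with $|w|+1$ open slots above it. The $C$ and $N$ conditions are then vacuous, and the other two conditions give $w^{(m)}$.

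Otherwise the new entry $b$ splits a slot $s$, leaving $vs$ below $b$ and $sv'$ above $b$. The $W$ and $NW$ conditions are inherited. The slots below $b$ now fail the $N$ condition, those above $b$ fail the $C$ condition, and nothing else changes. If $s=1$, we may also mark $(a,b)$. This sets $m=1$ and closes the slots deleted by $\delta_E$ and $\delta_{NE}$.

All these operations preserve the form $0^i1^j0^k$. ∎

**Example.** For Nr. 62, $R=\{W,S,SW,NE\}$, only the words $1^g0^h$ occur. We get $P_R=1+xf_{1,0}$, where

$$f_{g,h}=1+x\Big(gf_{g+1,h}+hf_{g,h+1}+f_{1,g+h}+t\sum_{i=1}^gf_{i,0}\Big).$$

The inverse $\{S,E,SW,NW\}$ of Nr. 61 gives the same recurrence on the words $0^h1^g$. This agrees with the equidistribution proved in [3].

### 3.2. Shadings containing $S$ and $C$

Assume $S,C\in R$ and $SW\notin R$. We define operators $\mathcal F,\mathcal B,\mathcal A$ on the monomials $\mu_h=z^hy^\varepsilon$, where $\varepsilon\in\{0,1\}$. Let $\mathcal D=\mathcal F$ if $SE\in R$, and $\mathcal D=\mathcal B$ otherwise. Set

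$$\mathcal F\mu_h=\mu_h+x\sum_{j=1}^hz^{h-j+1}\,\mathcal D\mathcal F\mu_j .\tag{1}$$

For $(\mathcal T,\mathcal U)=(\mathcal B,\mathcal D)$ and $(\mathcal T,\mathcal U)=(\mathcal A,\mathcal A)$, set

$$\mathcal T\mu_h=\mu_h+x\sum_{j=1}^hz^{h-j+1}\,\mathcal UL_j+tx\sum_{j\in J}e_j\,\mathcal U\theta L'_j .\tag{2}$$

Here $\mu_j$ has the same $\varepsilon$ as $\mu_h$, and:

- $L_j=\mathcal F\mu_j$ if $E\in R$, or if $W\in R$ and $j<h$; otherwise $L_j=\mathcal B\mu_j$.
- $L'_j=\mu_j$ if $N\in R$; otherwise $L'_j=L_j$.
- $e_j=1$ if $E\in R$; otherwise $e_j=z^{h-j+1}$.
- $\theta=\mathrm{ev}$ if $NE\in R$; otherwise $\theta$ is the identity.
- $J$ consists of those $1\le j\le h$ that satisfy $j=h$ if $W\in R$, and $j=\varepsilon=1$ if $NW\in R$.

Every recursive term has a factor $x$, so these equations determine the operators.

**Theorem 5.** For such $R$, we have $P_R=1+x\,\mathrm{ev}\,\mathcal A\mathcal F(zy)$.

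*Proof.* Let $\rho(a)$ be the longest factor immediately after $a$ whose entries all exceed $a$. The boxes $S$ and $C$ of $(a,b)$ are empty exactly when $b$ is a left-to-right minimum of $\rho(a)$. For such a pair:

- $N$ is empty if and only if $b$ immediately follows $a$.
- $W$ is empty if and only if $b$ lies in the slot that was directly above $a$ just after $a$ was placed.
- $NW$ is empty if and only if $b$ lies in what was then the top slot.
- $SE$ is empty if and only if $\rho(a)$ extends to the end of $\pi$.

We enforce $SE$ by the last criterion instead of by closing slots. A mark on $(a,b)$ then closes only slots above $a$.

A window has *type* $z^hy^\varepsilon$ if it has $h$ slots and $\varepsilon$ records whether it includes the top slot. Consider all ways to append a possibly empty word $\sigma$ in a window of type $\mu_h$. Weight each by $x^{|\sigma|}t^{\#\text{marks}}$ times the final type of the window. We claim that the sum is:

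- $\mathcal F\mu_h$, if only pairs inside $\sigma$ may be marked, and $\sigma$ is to be followed by an entry smaller than all its entries;
- $\mathcal B\mu_h$, in the same situation, except that the prefix ends in an entry $a$ below the window and pairs $(a,b)$ with $b\in\sigma$ may also be marked;
- $\mathcal A\mu_h$, in the situation of $\mathcal B$, except that $\sigma$ ends the permutation.

In the last two situations we assume that $a$ satisfies the $SE$ criterion if $SE\in R$. If $W$ or $E$ is shaded, we also assume that the window consists of all open slots above $a$. Such a window, if nonempty, includes the slot directly above $a$, since a mark ending at $a$ closes either all slots above $a$ or none.

Use induction on $|\sigma|$ and split $\sigma=\lambda b\rho$. No markable pair starts in $\lambda$ and ends in $b\rho$, and none starts at $a$ and ends in $\rho$.

If $\sigma$ ends the permutation, so does $\rho$, and $\rho$ is counted by $\mathcal A$. Otherwise, pairs starting at $b$ may be marked only when $SE\notin R$, so $\rho$ is counted by $\mathcal D$. This proves (1) and accounts for $\mathcal U$ in (2).

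Next consider pairs $(a,b')$ with $b'\in\lambda$. They cannot be marked if $E\in R$, because $b$ lies in their box $E$. They cannot be marked if $W\in R$ and $j<h$. In all other cases the window of $\lambda$ satisfies the assumptions for $\mathcal B$. So $\lambda$ contributes $L_j$. This gives the first sum in (2), in which $(a,b)$ is unmarked.

Marking $(a,b)$ requires $j\in J$, and also requires $\lambda$ to be empty if $N\in R$. The mark closes the $h-j+1$ slots below $b$ if $E\in R$, and all slots above $b$ if $NE\in R$. This gives the second sum and proves the claim.

Finally, split a nonempty permutation at its minimum. The initial window has type $zy$. The left part is counted by $\mathcal F$ and the right part by $\mathcal A$. ∎

**Example.** For the half-turn $\{S,C,E,NW\}$ of Nr. 57, the variable $y$ can be dropped. Then $P_R=1+x\,\mathrm{ev}\,\mathcal{BF}z$, where for $h\ge1$,

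$$\mathcal Fz^h=z^h+x\sum_{j=1}^hz^{h-j+1}\mathcal{BF}z^j,\qquad \mathcal Bz^h=\mathcal Fz^h+tx\,\mathcal{BF}z .$$

This gives $[x^4]P_R=8+9q+6q^2+q^3$. The different recurrence for Nr. 58 gives the same polynomial, as [10] requires.

### 3.3. All four sides

A non-sparse shading with four sides is $\{N,S,E,W\}\cup T$ with $T\subseteq\{NW,SE\}$. The case $T=\{NW,SE\}$ is Nr. 33, for which [7] proves

$$P_R=\sum_{i\ge0}q^{\binom i2}x^i\Big(\frac{\varphi}{1+x\varphi}\Big)^{i+1}.$$

By symmetry two cases remain. Put

$$\Psi=\sum_{n\ge0} n!\,y^n\quad\text{if }T=\varnothing,\qquad \Psi=\sum_{n\ge0}\prod_{i=0}^{n-1}(y+ix)\quad\text{if }T=\{NW\}.$$

**Theorem 6.** The equations

$$\alpha(x,\,y+y^2\Psi)=\Psi,\qquad \sum_{i\ge0}q^{\binom i2}y^i\beta^{i+1}=\alpha\Big(x,\ \sum_{i\ge1}q^{\binom i2}y^i\beta^{i-1}\Big)$$

determine power series $\alpha(x,y)$ and $\beta(x,y,q)$. Setting $y=x$ in either side of the second equation gives $P_R$.

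*Proof.* Comparing terms of total degree $n$ in $x,y$ determines the degree-$n$ parts of $\alpha$ and $\beta$ recursively.

If $T=\varnothing$, call every entry *eligible*. If $T=\{NW\}$, call the left-to-right maxima eligible. Weight eligible entries by $y$, other entries by $x$, and occurrences by $q$. Let $Q$ be the resulting series of all permutations, so that $Q|_{q=1}=\Psi$. Let $\alpha$ be the series of avoiders.

Occurrences correspond to *frames*. A frame is a factor of length at least 2 whose values form an interval, which starts with its minimum, ends with its maximum, and has an eligible first entry. Call a nonempty permutation a *block* if it starts with its minimum and ends with its maximum. Let $G$ be the series of blocks.

The union of two intersecting frames is a frame, so maximal frames are disjoint. Contracting each to a point gives an avoider, because a frame in the contraction would expand to a frame lying in no maximal frame.

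Conversely, replace each eligible entry of an avoider by a block. A maximal frame of the result is a union of blocks and unreplaced entries. It must be a single block, since otherwise it would contract to a frame. The occurrences and eligible entries of the result are those of the blocks. Hence $Q=\alpha(x,G)$. At $q=1$ we have $G=y+y^2\Psi$, which gives the first equation.

A *strong fixed point* is an entry larger than all earlier entries and smaller than all later ones. Let $\beta$ be the series of permutations with none. Every permutation is uniquely $\sigma_0\oplus1\oplus\sigma_1\oplus\dots\oplus1\oplus\sigma_i$, where the $\sigma_j$ have none. Any two strong fixed points span a frame, and a frame containing a strong fixed point has strong fixed points at both ends. Every other frame lies in one $\sigma_j$. Thus $Q=\sum_{i\ge0}q^{\binom i2}y^i\beta^{i+1}$.

Blocks are the cases where $i\ge1$ and $\sigma_0,\sigma_i$ are empty. So $G=\sum_{i\ge1}q^{\binom i2}y^i\beta^{i-1}$, which gives the second equation. ∎

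## 4. Reducing the avoidance problem

Write $R\approx R'$ if two shadings have the same avoiders. Primes on boxes refer to a second pair of entries. The following moves are instances of the Shading Lemma of [6].

**Lemma 7.**

- (a) If $E,NE\notin R$, $\ NW\in R\Rightarrow W\in R$, and $SE\in R\Rightarrow S\in R$, then $R\approx R\cup\{C\}$.
- (b) If $C,S\notin R$, $\ N\in R\Rightarrow NW\in R$, and $E\in R\Rightarrow SE\in R$, then $R\approx R\cup\{SW\}$.
- (c) If $C,N\notin R$, $\ S\in R\Rightarrow SE\in R$, and $NW\in R\Rightarrow W\in R$, then $R\approx R\cup\{E\}$.

*Proof.* Take an occurrence of $R$ in which the box to be added is nonempty.

In (a), replace $b$ by the leftmost point of $C$. Then $NW'\subseteq NW\cup W$ and $SE'\subseteq SE\cup S$.

In (b), replace $a$ by the leftmost point of $SW$. Then $N'\subseteq N\cup NW$ and $E'\subseteq E\cup SE$.

In (c), replace $b$ by the rightmost point of $E$. Then $S'\subseteq S\cup SE$ and $NW'\subseteq NW\cup W$.

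In each case the added box becomes empty. The only boxes that can gain a point are the two just listed and the two assumed unshaded. ∎

Let $X=\{SW,NW,C,NE,SE\}$.

**Proposition 8.** Apart from the two diagonals excluded in Theorem 2, every shading either has $a_n=1$ or $a_n=(n-1)!$ for all $n\ge1$, or reduces by symmetry and $\approx$ to a shading of Section 3 or to one of

$$\{W,S,NE\},\quad\{W,N,SE\},\quad X,\quad X\setminus\{C\},\quad X\setminus\{NE\},\quad X\setminus\{SE\}.$$

*Proof.* First let $R$ be non-sparse with one, two or three sides, so that $C\notin R$. Up to symmetry the cases are as follows. Each use of Lemma 7 produces a sparse shading.

- *The only side is $W$.* Use (b).
- *The sides are $W,N,S$.* Use (a).
- *The sides are opposite.* If $NW,SE\in R$, take the sides to be $W,E$ and use (b). Otherwise take them to be $N,S$, with $NW\notin R$, and use (a).
- *The sides are $W,N$.* Use (a) if $SE\notin R$, and (b) if $NW,SE\in R$. This leaves $\{W,N,SE\}$.
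- *The sides are $W,S$.* Use (a) if $NE\notin R$. If $NE$ and at least one of $NW,SE$ are shaded, assume $SE\in R$ and use (c). This leaves $\{W,S,NE\}$.

Now let $R\subseteq X$.

Suppose $NW,SE\notin R$, so that $R$ is a proper subset of $\{SW,C,NE\}$. Moves (a), (b) and their half-turns show that $\varnothing\approx\{SW,C\}\approx\{C,NE\}\approx\{SW,NE\}$. Hence only decreasing permutations avoid $R$.

Suppose exactly one of $NW,SE$ is shaded, say $NW$, and $R\ne X\setminus\{SE\}$. A permutation starting with $n$ avoids $R$. Any other permutation contains $R$: use $(\pi_1,n)$ if $C\notin R$, the first two left-to-right maxima if $NE\notin R$, and the last two if $SW\notin R$. Hence $a_n=(n-1)!$.

Suppose finally that $NW,SE\in R$. If $C\notin R$, then (b) and its half-turn give $R\approx X\setminus\{C\}$. If $C\in R$, then $R$ is the excluded diagonal or, up to symmetry, $X$ or $X\setminus\{NE\}$. ∎

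## 5. The two exceptional shadings with sides

Call $b$ a *top* if some $(a,b)$ is an occurrence. In this section we mark tops, with weight $-1$. Summing over all markings gives the indicator of avoidance.

**Theorem 9.** For $R=\{W,S,NE\}$, we have $\sum a_nx^n=\mathrm{ev}\,\mathcal F(z)$, where

$$\begin{aligned}\mathcal F(y^gz^h)&=y^gz^h+x\sum_{j=1}^hy^gz^{h-j+1}\,\mathcal{GF}(z^j)+x\sum_{i=1}^gy^{g-i+1}(\mathcal F-\mathrm{ev})\mathcal F(y^iz^h),\\ \mathcal G(z^k)&=\mathcal F(yz^{k-1})\big|_{y=z}\qquad(k\ge1).\end{aligned}$$

*Proof.* Let $I(a)$ be the interval that is the slot directly above $a$ just after $a$ is placed. The boxes $W,S$ of $(a,b)$ are empty exactly when $b$ lies in both $\rho(a)$ and $I(a)$. Marking $b$ closes the slots above $b$, whichever $a$ is used.

Split repeatedly at minima. Each resulting word $\sigma$ is built in a window above the last entry of the preceding prefix, and hence above all right-to-left minima of that prefix. Call a slot *armed for $\sigma$* if it lies in $I(a)$ for one of these right-to-left minima $a$. The armed slots are the lowest slots of the window.

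Record armed slots by $y$ and the others by $z$. We claim that $\mathcal F$ sums the signed ways of building $\sigma$, each multiplied by $x^{|\sigma|}$ and the final type of the window. In this final type, "armed" still means armed for $\sigma$.

Write $\sigma=\lambda b\rho$. The entries $a$ with $b\in\rho(a)$ are exactly the right-to-left minima above. So $b$ may be marked exactly when its slot is armed. The armed region for $\lambda$ is the same as for $\sigma$. For $\rho$ it also includes $I(b)$.

If $b$ uses the $j$-th highest unarmed slot, then $y^gz^{h-j+1}$ remains below $b$. The word $\rho$ is built with only its lowest slot armed, and this arming is forgotten afterwards. That is the operator $\mathcal G$.

If $b$ uses the $i$-th highest armed slot, then $y^{g-i+1}$ remains below $b$, and $I(b)$ is already armed. If $b$ is unmarked, $\rho$ contributes $\mathcal F$. If $b$ is marked, all slots above it close, which contributes $-\mathrm{ev}$. ∎

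In the next theorem, monomials $z^h$, $z^hu$ and $z^hy^g$ are also read as words, with the letters in the order shown.

**Theorem 10.** For $R=\{W,N,SE\}$, we have $\sum a_nx^n=\mathrm{ev}\,\mathcal F(z)$, where

$$\mathcal F(w)=w+x\sum_{w=vv',\ |v|\ge1}\Gamma(v)\,v',\qquad \Gamma(v)=\begin{cases}z\,\mathcal{FHF}(z^{j-1}u)&\text{if }v=z^j,\\ y\,\mathcal F\big(\mathcal F(v)|_{u=z}\big)&\text{otherwise.}\end{cases}$$

Here $\mathcal H(z^ku)=z^{k+1}$, and $\mathcal H(z^ky^g)=z^{k+g}-z^g$ for $g\ge1$.

*Proof.* We use the splitting of Section 2 upside down. Words are split at their maxima, and a window consists of all open slots below a level.

Let $\lambda(b)$ be the longest factor immediately before $b$ whose entries are all below $b$. Let $I(b)$ now denote the slot containing $b$ just before the factor $\lambda(b)b$ is begun. Let $a(b)$ be the first entry of $\lambda(b)$ in $I(b)$, if there is one.

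If the boxes $N,W$ of $(a,b)$ are empty, then $a$ lies in $\lambda(b)$ and in $I(b)$, and $a\ge a(b)$. Conversely, these two boxes are empty for $(a(b),b)$. Hence $b$ is a top exactly when $a(b)$ exists and all entries after $b$ exceed $a(b)$.

Say that $b$ *covers* $c$ if $c\in\lambda(b)$, $a(b)$ exists, and $c\ge a(b)$. Suppose $b$ covers a top $c$. If $a(b)$ precedes $\lambda(c)$, then $I(c)$ lies above $a(b)$. Otherwise $I(c)=I(b)$ and $a(c)=a(b)$. In both cases $a(c)\ge a(b)$, so $b$ is also a top.

Working down the decomposition, we define *guards* and *redundant* entries together. The guard of a factor $\sigma$ is the nearest non-redundant $b$ with $\sigma\subseteq\lambda(b)$, if one exists. The maximum of $\sigma$ is redundant if the guard covers it. By the previous paragraph, the rightmost top is never redundant. It therefore suffices to mark non-redundant tops.

While building $\sigma$ with guard $b$, colour its window as follows. The slot $I(b)$ has colour $u$ until an entry is placed in it. After that, the slots above $a(b)$ have colour $y$. All other slots have colour $z$, as do all slots when there is no guard. We claim that $\mathcal F(w)$ sums the signed ways of building $\sigma$ from the colour word $w$, each multiplied by $x^{|\sigma|}$ and the final colour word.

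Write $\sigma=\lambda c\rho$ with $c=\max\sigma$. Let $v$ be the prefix of $w$ ending at the slot containing $c$. The remaining slots $v'$ are untouched. The entry $c$ is redundant exactly when $v$ ends in $u$ or $y$.

If $v=z^j$, then $c$ is the guard of $\lambda$, so $\lambda$ starts from $z^{j-1}u$. If $\lambda$ ends at $z^ku$, then $c$ cannot be marked and has $k+1$ open slots below it. If $\lambda$ ends at $z^ky^g$, then $c$ has $k+g$ open slots below it, and marking $c$ closes $k$ of them. Relative to the original guard, all these slots and the one above $c$ have colour $z$. Building $\rho$ gives $z\,\mathcal{FHF}(z^{j-1}u)$.

Otherwise $c$ is not marked, and $\lambda$ and $\rho$ keep the original guard. Placing $c$ leaves a slot of colour $y$ above it. The colours below it are those left by $\lambda$, except that a remaining $u$ becomes $z$. This gives the second case of $\Gamma$. ∎

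For $n=1,\dots,5$, these theorems give $1,1,2,7,35$ and $1,1,2,8,41$, respectively.

## 6. The X-shaped shadings

Let $R$ be $X$, or $X$ with one of $C,NE,SE$ removed. Call the removed box *free*.

A *core* is a permutation in which the minimum is immediately followed by the maximum. These two entries form an occurrence. The core has *type* $(w,e)$ if $w$ entries precede the pair and $e$ entries follow it. There are $(w+e)!$ cores of this type.

A core is *primitive* if no other occurrence both starts weakly to the left of its minimum and ends weakly to the right of its maximum. The *core of an occurrence* $(a,b)$ is the pattern formed by $W\cup\{a,b\}\cup E$. The *extreme* occurrence of a permutation has the leftmost $a$ and, subject to that, the rightmost $b$.

**Lemma 11.** Let $(a,b)$ be any occurrence and $(a',b')$ the extreme one. Then $a'\in W\cup\{a\}$ and $b'\in E\cup\{b\}$. Moreover, $(a,b)$ is extreme if and only if its core is primitive.

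*Proof.* Since $SW$ and $NW$ are empty, $a'\in W\cup\{a\}$. In particular $b'>a$. We exclude four locations for $b'$.

- If $b'\in W$, then $a\in SE'$ and $b\in NE'$. At least one of these boxes is shaded.
- If $b'\in C$, then $C$ is free and $b$ lies in the shaded box $NE'$.
- If $b'\in NE$, then $NE$ is free and $b$ lies in the shaded box $C'$.
- If $b'\in N$, consider the pair $(a',b)$. Each of its five boxes in $X$ lies in the union of the boxes of the same name for $(a,b)$ and $(a',b')$. So $(a',b)$ is an occurrence, contrary to the choice of $b'$.

This proves the first assertion.

Now take any increasing pair that starts in $W\cup\{a\}$ and ends in $E\cup\{b\}$. Every point outside the core lies in that pair's box $N$, its box $S$, or its free box. So the pair is an occurrence in the permutation exactly when it is one in the core. The second assertion follows. ∎

Lemma 11 has two consequences.

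**(I)** Every permutation containing $R$ arises uniquely from a primitive core, with minimum $a$ and maximum $b$, by adding points in $N$, $S$ and the free box.

**(II)** The result is itself a core exactly when its minimum is immediately followed by its maximum within the factor from $a$ to $b$ inclusive.

We use (II) to count primitive cores, and then (I) to count avoiders. Write $(s)_n=s(s+1)\cdots(s+n-1)$ and $\gamma=(1+\sqrt5)/2$.

**Theorem 12.** If $\{NW,SE\}\subseteq R\subseteq X\setminus\{C\}$, then

$$a_n(R)=\frac{\gamma^2(\gamma^{-1})_n-\gamma^{-2}(-\gamma)_n}{\sqrt5}\ \sim\ \frac{\gamma^2}{\sqrt5\;\Gamma(1/\gamma)}\;n!\;n^{-1/\gamma^2},$$

where $\Gamma$ is the gamma function.

*Proof.* By Section 4 we may take $R=X\setminus\{C\}$. Let $\ell!\,k_\ell$ be the number of primitive cores of length $\ell$, with $k_0=k_1=0$. The added points lie between $a$ and $b$ in position and have arbitrary values. So a core of length $\ell$ has $n!/\ell!$ extensions of length $n$. By (I),

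$$p_n:=\frac{a_n}{n!}=1-\sum_{\ell\le n}k_\ell .$$

Let $n>\ell$. For an extension to be a core, the values of the old core cannot include both 1 and $n$. This leaves $\binom n\ell-\binom{n-2}{\ell-2}$ choices of values.

Each choice allows $(n-\ell-1)!$ orders of the added points. Indeed, if 1 is old, then $n$ must come first. If $n$ is old, then 1 must come last. If neither is old, they must form the factor $1\,n$. There are $(n-1)!$ cores of length $n\ge2$, so (II) gives

$$(n-1)!=n!\,k_n+\sum_{2\le\ell<n}\ell!\,k_\ell\,(n-\ell-1)!\left(\binom n\ell-\binom{n-2}{\ell-2}\right).$$

Dividing by $(n-2)!$ gives

$$n-1=n(n-1)k_n+\sum_{\ell<n}(n+\ell-1)k_\ell ,$$

which also holds for $n=1$. Subtracting this from the equation for $n+1$ gives

$$p_{n-1}=n(n+1)k_{n+1}-n(n-3)k_n .$$

Substitute $k_n=p_{n-1}-p_n$ to obtain

$$a_{n+1}=2(n-1)a_n-(n^2-3n+1)a_{n-1},\qquad a_0=a_1=1 .$$

The sequence $(s)_n$ satisfies this recurrence when $s^2+s-1=0$, that is, for $s=\gamma^{-1}$ and $s=-\gamma$. The initial values give the stated combination. The asymptotic formula follows from $(s)_n\sim n!\,n^{s-1}/\Gamma(s)$. ∎

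For the remaining cases, put $\kappa(p,r,f)=1/(f+1)!$ when $p,r>0$. If $NE$ is free, put $\kappa(0,r,f)=1/f!$ and $\kappa(p,0,f)=[f=0]$ for $p,r>0$. If $SE$ is free, interchange these last two values.

**Theorem 13.** For $R=X\setminus\{NE\}$ or $R=X\setminus\{SE\}$,

$$a_n(R)=n!-\sum_{w+e+d=n-2}K(w,e)\sum_{f=0}^d\frac{(d+1)!\,(e+f)!}{(f+1)!\,e!},$$

where $K$ is determined by

$$K(w,e)=(w+e)!-\sum_{\substack{p\le w,\ r+f\le e\\ p+r\ge1}}K(w-p,\,e-r-f)\,(p+r+f-1)!\,\kappa(p,r,f)\,\frac{(e-r)!}{(e-r-f)!}.$$

All indices are nonnegative. For $R=X$,

$$\sum_{n\ge0}a_n(X)x^n=\varphi-\frac{(\varphi-1)^2}{(1+x)\varphi}.$$

*Proof.* Let $K(w,e)$ count primitive cores of type $(w,e)$. Add $d$ points to such a core, $f$ of them in the free box. The values of the core stay consecutive, so treat them as one object. Label the $d-f$ points between $a$ and $b$ by position, and leave the free points unlabelled.

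The core must lie below all free points if $NE$ is free, and above all of them if $SE$ is free. So there are $(d+1)!/(f+1)!$ vertical orders. The free points can then be positioned among the last $e$ entries of the core in $(e+f)!/e!$ ways. Now (I) gives the formula for $a_n$.

Suppose the extension is a core. In the factor from $a$ to $b$, let $p$ entries precede the new minimum and $r$ entries follow the new maximum. Then $d=p+r+f$, and the new type is $(w+p,\,e+r+f)$. If $p=r=0$, then $d=0$. Otherwise there are $(d-1)!\,\kappa(p,r,f)$ vertical orders, for the following reasons.

- If $p,r>0$, two specified added points are the lowest and the highest. Deleting them leaves the previous count with $d-2$ in place of $d$.
- If $p=0<r$, the old core is lowest and a specified added point is highest. The other $d-1$ points have $(d-1)!/f!$ orders. If $SE$ is free, this case forces $f=0$.
- The case $r=0<p$ is the same upside down.

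Counting all cores of a given type by (II) gives the recurrence for $K$.

For $R=X$ the same counts apply with $f=0$. Put $K(x)=\sum K(w,e)x^{w+e}$ and $V=\sum_{d\ge0}(d+1)!\,x^d=(\varphi-1)/x$. Then (II) gives

$$V=K(x)\Big(1+\sum_{d\ge1}(d+1)(d-1)!\,x^d\Big)=K(x)(1+x)\varphi .$$

By (I), the permutations containing $X$ have generating function $x^2K(x)V$. The formula follows. ∎

## 7. Proofs of Theorems 1 and 2, and what remains

By Lemma 3, Theorems 4 and 5 cover the 396 sparse shadings. Section 3.3 covers four more. This gives the 800 patterns of Theorem 1. Proposition 8 and Theorems 9, 10, 12 and 13 then give $a_n(R)$ for 510 shadings, which are the 1020 patterns of Theorem 2.

For the running time, each slot recurrence has states described by a bounded number of integers. Its coefficient of $x^k$ is a sum of polynomially many products of earlier coefficients. Placing an entry adds at most one slot. So to reach $x^n$ we need the coefficient of $x^k$ only for states with at most $n+1-k$ slots.

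Theorem 6 uses power series truncated at total degree $n$, and Section 6 uses sums with a bounded number of indices. All degrees in $q$ are at most $n^2$. The coefficients are signed counts of marked histories or of permutations, so they have polynomially many digits. This completes both proofs. ∎

Among the 116 non-sparse shadings, inversion fixes 26, the half-turn fixes 14, and their product fixes 28. They therefore form $(116+26+14+28)/4=46$ symmetry classes. Section 3.3 handles three of these. Two more, Nr. 1 and Nr. 16, are given in [7]. Hence at most 41 distribution classes remain.

We have not determined those remaining distributions, nor the avoidance numbers of the diagonals $\{SW,C,NE\}$ and $\{NW,C,SE\}$.
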